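\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title{\bf Counting the winners of positional scoring rules\\ in random elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different positional scoring rules can elect different candidates from the same ballots. How often this happens under impartial culture is a classical question, whose known exact answers concern three candidates. We answer it asymptotically for many candidates. With $m$ candidates and at least $m$ voters, the number of candidates that win under some scoring rule is $m^{\gamma+o(1)}$ with high probability, where $\gamma=3/\sqrt[3]{4}-1\approx0.89$. With $m^a$ voters, for $0<a\le1$, the exponent is $3(a/2)^{2/3}-a$. We also show that, in a large electorate, all scoring rules elect the same candidate with probability $\exp(-(\frac12+o(1))\ln^2m)$.
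\end{abstract}

\section{Introduction}
Positional scoring rules are among the oldest ways of turning rankings into a decision. A candidate receives a number of points for each position at which a voter places it, and the highest total wins. Elections, championships and prize juries all work in this way, and they use very different point scales. It is well known that the scale matters. There are profiles in which every candidate wins under some scale \cite{S92}, so that whoever selects the rule also selects the winner.

Such profiles are built on purpose. The usual test of whether they are exceptional is the {\em impartial culture} model, in which the voters submit independent, uniformly random rankings. For three candidates and a large electorate, Gehrlein and Fishburn \cite{GF83} found that all scoring rules have the same winner with probability about $0.535$. Saari and Tataru \cite{ST99} computed how likely it is that the rules produce several different rankings. These calculations reduce to volumes of spherical polytopes. With $m$ candidates the dimension grows quadratically in $m$, and, as far as we know, the following problem has remained open even at the level of growth rates.
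\begin{quote}
In a random election with many candidates, how many of them can be made to win by the choice of the scoring rule? How likely is it that this choice makes no difference?
\end{quote}
There are reasons to expect either extreme in the first question. A scoring rule has $m-2$ free parameters, which seems enough to help almost anybody. On the other hand, similar rules give highly correlated scores, and we will see that the $m-1$ approval rules together elect only polylogarithmically many candidates in a large electorate. The answer turns out to be a fractional power of $m$.

\subsection{Our contribution}
Call a candidate {\em electable} if it is the unique winner under some scoring rule. Let $W$ be the number of electable candidates under impartial culture with $m$ candidates and $n$ voters.

\begin{theorem}\label{thm:main}
Let $m\to\infty$, and let $n=n(m)$ satisfy $\ln\min\{n,m\}/\ln m\to a\in(0,1]$. Define
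\[
\gamma(a)=3(a/2)^{2/3}-a .
\]
Then $\E[W]=m^{\gamma(a)+o(1)}$, and $\ln W/\ln m\to\gamma(a)$ in probability.
\end{theorem}

In particular, the exponent is $3/\sqrt[3]{4}-1=0.8898\ldots$ whenever $n\ge m$, however fast $n$ grows. The proof assigns to each candidate a number, its {\em merit}, which depends only on the positions of that candidate. We show that electability sets in when the merit reaches $\ln m$, and we compute how rare this is.

For the second question we use the large-electorate limit of \cite{GF83,ST99}. Let $U_m$ be the limit, as $n\to\infty$, of the probability that one candidate wins under every nonconstant scoring vector.

\begin{theorem}\label{thm:agree}
As $m\to\infty$, it holds that $U_m=\exp\left(-\left(\frac12+o(1)\right)\ln^2m\right)$.
\end{theorem}

\subsection{Related work}
The papers closest to ours are \cite{GF83,ST99} and that of Merlin, Tataru and Valognes \cite{MTV00}, which extends the three-candidate computation to further rules. Saari \cite{S92} treats the worst case for any number of candidates. Electable candidates also appear in the model of Cook and Kress \cite{CK90}, where each candidate is evaluated with the weights that favor it most. Baumeister, Roos and Rothe \cite{BRR11} and Viappiani \cite{V20} study the determination of winners when the scoring vector is uncertain.

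Every scoring vector is, up to an additive constant, a nonnegative combination of approval vectors. This decomposition underlies Saari's geometry, and Caragiannis et al.\ \cite{CCKV} use it to approximate the scoring rule that best fits given comparisons. We need it in Lemma~\ref{lem:dom} and in Section~\ref{sec:agree}.

Our probabilistic tools have several sources. The merit is the likelihood ratio statistic of Grenander's estimator \cite{G56,RWD88}. We analyze it with the description of concave majorants that goes back to Sparre Andersen and Spitzer, in the form given by Abramson and Pitman \cite{AP11}. Groeneboom and Pyke \cite{GP83} proved central limit theorems for related statistics. The idea that a random polytope fills a level set of a large-deviation rate function is due to Dyer, F\"uredi and McDiarmid \cite{DFM92}. Section~\ref{sec:upper} establishes a statement of this kind for dependent points and monotone directions. Finally, the constant in Theorem~\ref{thm:agree} agrees with the persistence exponent, roughly $\frac14\ln m$, of the leader among $m$ random walks \cite{BJMKR03}.

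\subsection{Roadmap}
Section~\ref{sec:problem} contains the definitions and two basic lemmas. Section~\ref{sec:merit} determines the exponential moments of the merit. The lower and upper bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:agree} in Section~\ref{sec:agree}. Section~\ref{sec:open} lists what remains open.

\section{Problem statement}\label{sec:problem}
Each of $n$ voters ranks the $m$ candidates uniformly at random, independently of the others. Let $\pi_v(x)\in[m]$ be the position of candidate $x$ in vote $v$, and let $\pi(x)=(\pi_v(x))_{v\in[n]}$. We write $\nu_j(x)$ for the number of votes with $x$ at position $j$, and
\[
N_k(x)=\nu_1(x)+\dots+\nu_k(x)
\]
for its $k$-approval score. A {\em scoring vector} is a real vector $s$ with $s_1\ge\dots\ge s_m$. It gives $x$ the score $s\cdot\nu(x)$. Candidate $x$ is electable if some $s$ gives it a strictly higher score than every other candidate.

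\begin{lemma}\label{lem:dom}
Suppose that there are weights $f(y)\ge0$ for $y\ne x$, not all zero, with
\[
\sum_{y\ne x}f(y)\big(N_k(y)-N_k(x)\big)\ge0\qquad\text{for every }k\in[m].
\]
Then $x$ is not electable.
\end{lemma}
\begin{proof}
Summation by parts gives $s\cdot\nu(y)=ns_m+\sum_{k<m}(s_k-s_{k+1})N_k(y)$. Hence, for every scoring vector, the $f$-weighted average of the other scores is at least the score of $x$.
\end{proof}

The {\em merit} of a nonnegative vector $\nu$ is
\[
L(\nu)=\max_p\ \sum_{j=1}^m\nu_j\ln(mp_j),
\]
where $p$ ranges over the nonincreasing probability vectors and $0\ln0=0$. We write $L(x)$ for $L(\nu(x))$. The function $L$ is nonnegative, convex and positively homogeneous.

We use the standard description of the maximizer \cite{G56,RWD88}, which we call the {\em fit} of $\nu$. Let $\nu$ have partial sums $N_k$ and total $n$, and let $P_k=p_1+\dots+p_k$. Then $k\mapsto nP_k$ is the least concave majorant of $k\mapsto N_k$ on $\{0,\dots,m\}$. Thus $[m]$ splits into intervals on each of which $np$ is constant and has the same sum as $\nu$. With $\varphi(r)=r\ln r-r+1\ge0$, this gives
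\begin{equation}\label{eq:merit}
L(\nu)=\frac nm\sum_{j=1}^m\varphi(mp_j).
\end{equation}
Put $t_k=nk/m$. By Jensen's inequality, $L(\nu)\ge t_k\varphi(nP_k/t_k)$. Since $nP_k\ge N_k$ and $\varphi$ increases on $[1,\infty)$, we obtain
\begin{equation}\label{eq:prefix}
L(\nu)\ge N_k\ln\frac{N_k}{e\,t_k}\qquad\text{for every }k\in[m].
\end{equation}
(If $N_k<t_k$, the right-hand side is not positive.)

\begin{example}
Let $m=3$ and $n=15$, with $\nu(x)=(7,1,7)$, $\nu(y)=(5,4,6)$ and $\nu(z)=(3,10,2)$. The pairs $(N_1,N_2)$ are $(7,8)$, $(5,9)$ and $(3,13)$. Plurality elects $x$ and $2$-approval elects $z$. Neither of them is ahead of $y$ in both coordinates, but their average is weakly ahead, so $y$ is not electable. The fits of $x$, $y$ and $z$ are proportional to $(7,4,4)$, $(5,5,5)$ and $(6.5,6.5,2)$, and their merits are about $0.57$, $0$ and $1.58$. \hfill$\qed$
\end{example}

The positions of different candidates are dependent. The next lemma, a case of the tensorization of maximal correlation \cite{W75}, shows that this hardly affects variances.

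\begin{lemma}\label{lem:var}
Suppose that, independently for each vote $v$, a set of $M\ge2$ candidates is mapped by a uniformly random bijection onto a fixed set $J_v$ of $M$ positions. For every real function $g$ and any one of these candidates $z$,
\[
\Var\Big(\sum_yg(\pi(y))\Big)\le2M\Var\big(g(\pi(z))\big).
\]
\end{lemma}
\begin{proof}
For each $v$, take an orthonormal basis $e_{v,0}=1,e_{v,1},\dots,e_{v,M-1}$ for the uniform measure on $J_v$. For $y\ne z$, the expectation of $e_{v,i}(\pi_v(y))e_{v,i'}(\pi_v(z))$ is $0$ if $i\ne i'$, is $1$ if $i=i'=0$, and is $-1/(M-1)$ otherwise. Expanding $g$ in the product basis shows that the covariance of $g(\pi(y))$ and $g(\pi(z))$ is at most $\Var(g(\pi(z)))/(M-1)$. Now sum over all pairs.
\end{proof}

In Sections~\ref{sec:merit}--\ref{sec:upper}, $n$ and $a$ are as in Theorem~\ref{thm:main} and $m$ is large. In particular, $n\ge m^{a/2}$.

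\section{The distribution of the merit}\label{sec:merit}
Let $\Phi_r(\lambda)=\E[e^{\lambda L(x)}]$ in an election with $r$ voters, and let $\kappa(\lambda)=(1-\lambda)^{-1/2}$.

\begin{lemma}\label{lem:mgf}
For every fixed $\lambda\in(0,1)$, it holds that $\Phi_n(\lambda)=m^{a(\kappa(\lambda)-1)+o(1)}$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\lambda$.

\paragraph{A Poisson number of voters}
Let the number $T$ of voters be Poisson with mean $t=\Theta(n)$. Then the $\nu_j$ are independent Poisson variables with mean $t/m$. Let $d_1,\dots,d_m$ be the increments of the least concave majorant of their partial sums, and define
\[
\widetilde L=\frac tm\sum_j\varphi(md_j/t)=L(\nu)+t\varphi(T/t).
\]
We use the following theorem \cite{AP11}. Consider a walk of $m$ i.i.d.\ steps with a continuous distribution. The lengths of the linear pieces of its concave majorant, as a multiset, are distributed as the cycle lengths of a uniformly random permutation of $[m]$. Given the lengths, the pieces rise independently, a piece of length $\ell$ rising by a sum of $\ell$ steps.

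Apply this to the steps $\nu_j+\epsilon X_j$, with independent $X_j$ uniform on $[0,1]$, and let $\epsilon\to0$. Since $\widetilde L$ is continuous in the steps, it is distributed as a sum over the cycles of a random permutation. A cycle of length $\ell$ independently contributes $\mu\varphi(S/\mu)$, where $\mu=t\ell/m$ and $S$ is Poisson with mean $\mu$.

Let $g(\mu)=\E[e^{\lambda\mu\varphi(S/\mu)}]\ge1$. The Chernoff bound gives $\PP[\mu\varphi(S/\mu)\ge z]\le2e^{-z}$, so $g$ is bounded by a constant $C$. As $\mu\to\infty$, the variable $2\mu\varphi(S/\mu)$ converges in law to the square of a standard normal, and the same tail bound gives $g(\mu)\to\kappa(\lambda)$. For $\mu\le1$, the inequality $\PP[S=i]\le e^{-\mu\varphi(i/\mu)}$ gives
\[
g(\mu)\le1+\sum_{i\ge1}(e\mu/i)^{(1-\lambda)i}=1+O(\mu^{1-\lambda}).
\]
Put $c_\ell=(g(t\ell/m)-1)/\ell\ge0$. The indices $\ell\le m/t$ contribute $O(1)$ to $\sum_\ell c_\ell$, and therefore
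\[
\sum_{\ell\le m}c_\ell=\big(\kappa(\lambda)-1+o(1)\big)\ln\min\{t,m\}.
\]
By the cycle index formula, $\E[e^{\lambda\widetilde L}]$ is the coefficient of $\zeta^m$ in $(1-\zeta)^{-1}\exp(\sum_{\ell\le m}c_\ell\zeta^\ell)$. This coefficient equals
\[
\exp\Big(\sum_{\ell\le m}c_\ell\Big)\cdot\PP\Big[\sum_{\ell\le m}\ell Y_\ell\le m\Big],
\]
where the $Y_\ell$ are independent Poisson variables with means $c_\ell$. The last probability is bounded away from zero. Indeed, all $Y_\ell$ with $\ell>m/(2C)$ vanish with probability $\Omega(1)$, and the rest of the sum has mean at most $m/2$. Hence
\begin{equation}\label{eq:poisson}
\E[e^{\lambda\widetilde L}]=m^{a(\kappa(\lambda)-1)+o(1)}.
\end{equation}

\paragraph{Exactly $n$ voters}
Let $r\le r'$. Given the vector $\nu$ of $r'$ votes, the vector of $r$ of these votes, chosen at random, has mean $(r/r')\nu$. Convexity and homogeneity of $L$ give
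\begin{equation}\label{eq:sub}
\Phi_{r'}(\lambda r/r')\le\Phi_r(\lambda).
\end{equation}
Fix a small $\epsilon>0$. For $t=(1-\epsilon)n$, we have $(1-2\epsilon)n\le T\le n$ with probability at least $1/2$. Since $\widetilde L\ge L$, inequality \eqref{eq:sub} gives
\[
\Phi_n((1-2\epsilon)\lambda)\le2\,\E[e^{\lambda\widetilde L}].
\]
For $t=(1+\epsilon)n$, the event $n\le T\le(1+2\epsilon)n$ fails with probability $e^{-\Omega(n)}$. By H\"older's inequality and \eqref{eq:poisson} for a slightly larger $\lambda$, its complement contributes $o(1)$ to $\E[e^{\lambda\widetilde L}]$. Conditioning on $T$ and using \eqref{eq:sub}, we get
\[
\E[e^{\lambda\widetilde L}]\le g(t)\,\Phi_n((1+2\epsilon)\lambda)+o(1).
\]
The lemma follows from \eqref{eq:poisson} and the continuity of $\kappa$ by letting $\epsilon\to0$.
\end{proof}

For $z>a/2$, define
\[
I(z)=\max_{0<\lambda<1}\big\{\lambda z-a(\kappa(\lambda)-1)\big\}=z+a-3z^{1/3}(a/2)^{2/3}.
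\]
The maximum is attained where $a\kappa'(\lambda)=z$, that is, at $\lambda=1-(a/(2z))^{2/3}$. Note that $\gamma(a)=1-I(1)>0$.

\begin{cor}\label{cor:tail}
For fixed $z>a/2$ and $\epsilon>0$, it holds that $\PP[L(x)\ge(z-\epsilon)\ln m]\ge m^{-I(z)-\epsilon-o(1)}$.
\end{cor}
\begin{proof}
Let $\lambda$ be the maximizer, and consider the measure with density $e^{\lambda L(x)}/\Phi_n(\lambda)$. Markov's inequality and Lemma~\ref{lem:mgf} at $\lambda\pm\eta$, for a small $\eta>0$, show that $|L(x)/\ln m-z|\le\epsilon$ with probability $1-o(1)$ under this measure. So the original probability of this event is at least $(1-o(1))\Phi_n(\lambda)m^{-\lambda(z+\epsilon)}$.
\end{proof}

\section{Electing candidates of high merit}\label{sec:lower}
A candidate of high merit is likely to win when the points are the logarithms of its own fit.

\begin{lemma}\label{lem:high}
It holds that $\PP[x\text{ is not electable}\mid\pi(x)]\le me^{-L(x)}$.
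\end{lemma}
\begin{proof}
Let $p$ be the fit of $\nu(x)$ and let $s_j=\ln(mp_j)$, so that $x$ has score $L(x)$. Entries equal to $-\infty$ do not affect the score of $x$, and can be replaced at the end by a sufficiently negative number. The average of $p_{\pi_v(x)}$ over the voters is $\sum_jp_j^2\ge1/m$. For $y\ne x$, the inequality of arithmetic and geometric means gives
\[
\E\big[e^{s\cdot\nu(y)}\mid\pi(x)\big]=\prod_v\frac{m\,(1-p_{\pi_v(x)})}{m-1}\le1 .
\]
Hence $y$ reaches the score $L(x)$ with probability at most $e^{-L(x)}$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a small $\epsilon>0$, and let $Y$ count the candidates of merit at least $(1+\epsilon)\ln m$. Corollary~\ref{cor:tail} with $z=1+2\epsilon$ gives $\E[Y]\ge m^{\gamma(a)-O(\epsilon)}$, which tends to infinity. Lemma~\ref{lem:var} gives $\Var(Y)\le2\E[Y]$, so $Y\ge\E[Y]/2$ with probability $1-o(1)$. By Lemma~\ref{lem:high}, the expected number of these candidates that are not electable is at most $m^{-\epsilon}\E[Y]$. Thus $W\ge\E[Y]/3$ with probability $1-o(1)$.
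\end{proof}

\section{Excluding candidates of low merit}\label{sec:upper}
The converse has to deal with all scoring vectors simultaneously.

\begin{lemma}\label{lem:low}
Uniformly in $\pi(x)$, it holds that $\PP[x\text{ is electable}\mid\pi(x)]\le e^{L(x)}m^{-1+o(1)}$.
\end{lemma}
\begin{proof}
Condition on $\pi(x)$ throughout, and abbreviate $L=L(x)$, $N_k=N_k(x)$ and $j_v=\pi_v(x)$. We may assume that $L\le\ln m$. Fix $\delta\in(0,1/2]$. We prove the bound $e^Lm^{-1+O(\delta)}$ for large $m$. The constants in $O(\cdot)$ are absolute, and all estimates are uniform in $\pi(x)$.

Under $\PP$, the positions of a rival $y\ne x$ are independent, and $\pi_v(y)$ is uniform on $[m]\setminus\{j_v\}$. We will construct another law $\QQ$ for these positions, under which the rival matches or exceeds every approval score of $x$ on average. Its density with respect to $\PP$ will typically be at most $e^Lm^{O(\delta)}$. Weighting the actual rivals by this density will then give the weights required by Lemma~\ref{lem:dom}.

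\paragraph{Removing the rare positions}
Let $k_0=\lfloor(m/n)e^{-\sqrt{\ln m}}\rfloor$, which may be $0$, and call the positions $1,\dots,k_0$ {\em rare}. Suppose that $x$ has $K$ appearances at rare positions, namely at $k_1,\dots,k_K$. By \eqref{eq:prefix}, $K\le2\sqrt{\ln m}$. Let $V$ be the set of the other $n'=n-K$ voters. Let $\nu'$ count the positions of $x$ in their votes, and let $N'_k$, $L'$, $p$ and $P_k$ be the corresponding partial sums, merit, fit and partial sums of the fit.

Since $N'_k=0$ for $k\le k_0$, we have $p_1=\dots=p_{k_0+1}$, and $n'p_1=N'_k/k$ for some $k>k_0$. For this $k$, we have $mp_1\le2N_k/t_k$ and $t_k\ge e^{-\sqrt{\ln m}}$. By \eqref{eq:prefix}, either $N_k\le e^2t_k$ or $N_k\le\ln m$. Therefore,
\begin{equation}\label{eq:B}
mp_1\le B:=2e^{\sqrt{\ln m}}\ln m .
\end{equation}
Next, evaluate the definition of $L$ at the following mixture. It gives weight $1-K/(2n)$ to $p$, and weight $1/(2n)$ to the uniform distribution on $[k_i]$ for each $i\in[K]$. The votes in $V$ contribute at least $L'-K$, and the $i$-th rare appearance contributes at least $-\ln(2t_{k_i})$. Hence
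\begin{equation}\label{eq:split}
e^{L'}\prod_{i=1}^Kt_{k_i}^{-1}\le e^{L+2K}.
\end{equation}
As $t_{k_i}\le1$, this also shows that $L'=O(\ln m)$.

\paragraph{Creating a margin}
Let $R=\min\{n',m^3\}$. For $u\in[0,1]$ and $w=\min\{u,1-u\}$, define
\[
b(u)=\min\big\{\sqrt R\,w,\sqrt w\big\}\big/\sqrt{n'} .
\]
Then $b(0)=b(1)=0$, $|b'|\le1$, and $\int_0^1(b')^2=O(\ln m/n')$. Set $Q_k=P_k+\delta b(P_k)$ and $q_j=Q_j-Q_{j-1}$. Then $q$ is a probability vector with $p_j/2\le q_j\le2p_j$.

For $p_j>0$, write $q_j=p_j(1+\delta b_j)$, where $b_j$ is the average of $b'$ on $[P_{j-1},P_j]$, and let $h_j=\ln(mp_j)$. We have $\sum_jp_jb_j^2=O(\ln m/n')$ and $|b_jh_j|\le b_j^2+\min\{h_j^2,|h_j|\}$. Moreover, $r\min\{\ln^2r,|\ln r|\}=O(\varphi(r))$ for all $r>0$. Using $\sum_jq_j\ln(q_j/p_j)\le\sum_j(q_j-p_j)^2/p_j$ and \eqref{eq:merit}, we obtain
\begin{equation}\label{eq:D}
D:=\frac{n'}m\sum_j\varphi(mq_j)\le L'+\delta n'\sum_jp_jb_jh_j+\delta^2n'\sum_jp_jb_j^2\le L'+O(\delta\ln m).
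\end{equation}
Since $\varphi(r)\ge(r-1)^2/(2\max\{r,1\})$, the bounds on $L'$ and $D$ imply that, for all $j$,
\begin{equation}\label{eq:flat}
|p_j-1/m|+|q_j-1/m|=O\Big(\sqrt{B\ln m/(mn')}\Big).
\end{equation}
In particular, if $n'>m^3$ then $p_j\ge1/(2m)$ for all $j$.

Call $k$ {\em active} if $N'_k>0$ and $P_k<1$. This implies $k_0<k<m$. Put $\sigma_k^2=n'\min\{P_k,1-P_k\}$ and $\tau_k=\max\{\sigma_k,1\}$. We claim that
\begin{equation}\label{eq:margin}
n'Q_k-N'_k\ge\delta\tau_k\qquad\text{for every active }k.
\end{equation}
If $\sigma_k\ge1$, then $\min\{P_k,1-P_k\}\ge1/R$, for either value of $R$. So $n'b(P_k)=\sigma_k$, and the claim follows from $n'P_k\ge N'_k$. If $\sigma_k<1$, then $R=n'$ and $n'b(P_k)=\sigma_k^2$. As $n'P_k\ge N'_k\ge1$, we have $\sigma_k^2=n'(1-P_k)$. The integer $N'_k$ is at most $n'-1$, so $n'Q_k-N'_k\ge1-\sigma_k^2+\delta\sigma_k^2\ge\delta$.

\paragraph{The law of a strong rival}
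Define $\QQ$ as follows. Choose a uniformly random tuple $(v_1,\dots,v_K)$ of distinct voters of $V$. In vote $v_i$, place the rival uniformly in $[k_i]$. In every other vote $v$, draw its position from $q$ conditioned on being different from $j_v$. Given the tuple, all these draws are independent. Every outcome of positive $\QQ$-probability satisfies
\begin{equation}\label{eq:inactive}
N_k(y)\ge N_k\qquad\text{for every inactive }k.
\end{equation}
If $N'_k=0$, this is ensured by the votes $v_1,\dots,v_K$. If $P_k=1$, then $k>k_0$ and $N_k(y)=n$.

For active $k$, let $M_k=\E_\QQ[N_k(y)]$, and put $\alpha_v=q_{j_v}/(1-q_{j_v})=O(B/m)$. Given the tuple, the mean of $N_k(y)$ is
\[
K+n'Q_k+\sum_{v\notin\{v_1,\dots,v_K\}}\alpha_v\big(Q_k-\one{j_v\le k}\big).
\]
Summing over $V$ instead changes the last sum by $O(KB/m)=o(1)$. Exactly $N'_k\le n'Q_k$ voters of $V$ have $j_v\le k$, so the sum over $V$ is at least
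\[
-\big(\max_v\alpha_v-\min_v\alpha_v\big)\,n'Q_k(1-Q_k).
\]
The difference in parentheses is $o(1/\sqrt{n'})$ by \eqref{eq:flat}, and $n'Q_k(1-Q_k)\le2\sigma_k^2\le2\sigma_k\sqrt{n'}$. Since $N_k=K+N'_k$, inequality \eqref{eq:margin} gives
\begin{equation}\label{eq:mean}
M_k-N_k\ge\delta\tau_k/2\qquad\text{for every active }k.
\end{equation}

Now let $J$ be an interval of positions that contains all rare positions or none, and let $\xi_J(y)$ be the number of appearances of $y$ in $J$ minus its $\QQ$-mean. Given the tuple, this number is a constant plus $n'$ independent indicators, each of mean at most $2q(J)$. Its conditional mean varies with the tuple by at most $2Kq(J)$. As $K^2\le n'$, we get
\begin{equation}\label{eq:interval}
\E_\QQ[\xi_J^2]\le2n'q(J)+K^2q(J)^2\le3n'q(J).
\end{equation}
For active $k$, write $\xi_k=\xi_{[1,k]}=-\xi_{[k+1,m]}$. Then $\E_\QQ[\xi_k^2]\le6\sigma_k^2$.

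\paragraph{Bounding the density}
Let $r_j=mq_j\le2B$, and let $c_v=1+o(1)$ be the average of $r_j$ over $j\ne j_v$. The density $\Lambda=d\QQ/d\PP$ is the average, over all tuples, of
\[
\prod_{i=1}^K\frac{m-1}{k_i}\one{\pi_{v_i}(y)\le k_i}\ \cdot\prod_{v\notin\{v_1,\dots,v_K\}}\frac{r_{\pi_v(y)}}{c_v}.
\]
Draw a sample from $\QQ$, and let $\Gamma$ be the second product for the tuple that was actually chosen. Put $\eta=(\ln m)^{-2/3}$ and $\psi(r)=r^{1+\eta}-1-(1+\eta)(r-1)\ge0$. Since $(2B)^\eta\to1$, comparing second derivatives gives $\psi\le(1+o(1))\eta\varphi$ on $[0,2B]$. For a voter $v$ outside the tuple, the conditional expectation of $(r_{\pi_v(y)}/c_v)^\eta$ is
\[
\frac1{m-1}\sum_{j\ne j_v}\Big(\frac{r_j}{c_v}\Big)^{1+\eta}
=1+c_v^{-1-\eta}\Big(\frac1{m-1}\sum_{j\ne j_v}\psi(r_j)-\psi(c_v)\Big)
\le1+(1+o(1))\frac{\eta D}{n'}.
\]
So $\E_\QQ[\Gamma^\eta]\le e^{(1+o(1))\eta D}$. As $D=O(\ln m)$ and $\eta\ln m\to\infty$, Markov's inequality gives $\Gamma\le e^Dm^\delta$ with $\QQ$-probability $1-o(1)$.

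The expected number of appearances of the rival at rare positions is at most $K+4nk_0p_1=O(\ln m)$, by \eqref{eq:B}. With $\QQ$-probability $1-o(1)$, this number is at most $\ln^2m$, and then at most $(\ln m)^{2K}$ tuples contribute to $\Lambda$. For each of them the second product is at most $5^K\Gamma$, because $r_j\in[mp_1/2,2mp_1]$ at all rare positions. There are at least $(n/2)^K$ tuples in total. By \eqref{eq:split} and \eqref{eq:D}, with $\QQ$-probability $1-o(1)$,
\[
\Lambda\le H:=(10\ln^2m)^K\,e^Dm^\delta\prod_{i=1}^Kt_{k_i}^{-1},\qquad\text{where}\quad H\le e^Lm^{O(\delta)}.
\]

\paragraph{Weighting the actual rivals}
Return to the election, and give each rival $y$ the weight $f(y)=\Lambda\one{\Lambda\le H}$, evaluated at $\pi(y)$. Then
\[
\E[f]=1-o(1),\qquad\E[f^2]\le H,\qquad\E[f^2\xi_J^2]\le3Hn'q(J).
\]
Also, $\E[f\xi_k]=-\E_\QQ[\xi_k\one{\Lambda>H}]=o(\tau_k)$ by the Cauchy--Schwarz inequality. Define
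\[
F=\sum_{y\ne x}f(y),\qquad Z_J=\sum_{y\ne x}\big(f(y)\xi_J(y)-\E[f\xi_J]\big),\qquad Z_k=Z_{[1,k]}.
\]
Lemma~\ref{lem:var} applies to the $m-1$ rivals. It gives $\PP[F<m/2]=O(H/m)$ and $\E[Z_J^2]\le6mHn'q(J)$.

Group the active indices according to whether $P_k\le1/2$, and according to the integer $i$ with $2^i\le\tau_k^2<2^{i+1}$. There are $O(\ln m)$ groups, since $\tau_k^2\in[1,m^3]$ if $n'\le m^3$ and $\tau_k^2\in[n'/(2m),n']$ otherwise.

Consider a group with $P_k\le1/2$, and let $k^*$ be its largest index. Take the dyadic subdivision of $[1,k^*]$, treating the rare positions as one point. It has $O(\ln m)$ levels, and each prefix is a disjoint union of $O(\ln m)$ of its intervals. Since $Z_J$ is additive in $J$, the maximum over the group satisfies
\[
\E\big[\max_kZ_k^2\big]\le O(\ln m)\sum_{J\text{ dyadic}}\E[Z_J^2]=O\big(mHn'Q_{k^*}\ln^2m\big)=O\big(mH2^i\ln^2m\big).
\]
The same argument with suffixes covers the groups with $P_k>1/2$. By Markov's inequality and a union bound over the groups, except with probability $O(H\ln^3m/(\delta^2m))$, we have
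\[
F\ge m/2\qquad\text{and}\qquad|Z_k|\le\delta m\tau_k/8\quad\text{for all active }k.
\]
In that case, \eqref{eq:mean} shows that every active $k$ satisfies
\[
\sum_{y\ne x}f(y)\big(N_k(y)-N_k\big)=F(M_k-N_k)+(m-1)\E[f\xi_k]+Z_k\ge\Big(\frac\delta4-o(1)-\frac\delta8\Big)m\tau_k>0 .
\]
For inactive $k$, the sum is nonnegative by \eqref{eq:inactive}. By Lemma~\ref{lem:dom}, $x$ is not electable. The exceptional probability is at most $e^Lm^{-1+O(\delta)}$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\lambda=1-(a/2)^{2/3}$. We have $\min\{1,u\}\le u^\lambda$ for $u\ge0$, so Lemmas~\ref{lem:low} and~\ref{lem:mgf} give
\[
\E[W]\le m\,\E\big[\min\{1,e^{L(x)}m^{-1+o(1)}\}\big]\le m^{1-\lambda+o(1)}\Phi_n(\lambda)=m^{1-I(1)+o(1)}=m^{\gamma(a)+o(1)}.
\]
Markov's inequality gives the upper bound in probability.
\end{proof}

\section{Agreement of all scoring rules}\label{sec:agree}
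We now let $n\to\infty$ with $m$ fixed. The entries $(x,j)$ and $(y,j')$ of a random permutation matrix have covariance
\[
\frac1{m-1}\Big(\one{x=y}-\frac1m\Big)\Big(\one{j=j'}-\frac1m\Big).
\]
By the central limit theorem, the centered and scaled matrix $(\nu_j(x))$ converges in law to a matrix of independent standard normals $g^x_j$ whose rows and columns have been centered. Centering over the candidates does not change their score differences. So we may represent the approval scores by the independent bridges
\[
S^x_k=\sum_{j\le k}g^x_j-\frac km\sum_{j\le m}g^x_j,\qquad\text{with}\quad\Var(S^x_k)=\rho_k^2:=\frac{k(m-k)}m .
\]
Ties have probability zero. By summation by parts, a candidate wins under every nonconstant scoring vector exactly when it wins under $k$-approval for all $k\in[m-1]$. Therefore,
\[
U_m=m\cdot\PP\big[S^1_k>S^y_k\text{ for all }y\ne1\text{ and }k\in[m-1]\big].
\]

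\begin{lemma}\label{lem:envelope}
Let $u_-=\sqrt{2\ln m-8\ln\ln m}$. For large $m$, the following hold.
\begin{itemize}
\item[(a)] For every $u\ge0$, $\PP[\max_{k\in[m-1]}S^1_k/\rho_k\ge u]\le O(\ln^2m)\exp\big(-\frac{u^2}2(1-\frac1{\ln m})\big)$.
\item[(b)] With probability at least $1-me^{-\ln^3m}$, we have $\max_{y\ne1}S^y_k>u_-\rho_k$ for all $k\in[m-1]$.
\end{itemize}
\end{lemma}
\begin{proof}
The process $S^1_k/(m-k)$ is a Gaussian martingale with variance $k/(m(m-k))$. This variance grows by a factor of less than $m^2$ as $k$ runs through $[m-1]$. Split $[m-1]$ into $O(\ln^2m)$ intervals on each of which it grows by a factor of at most $1+1/\ln m$. Doob's exponential maximal inequality on each interval gives (a). For (b), a standard normal exceeds $u_-$ with probability at least $\ln^3m/(m-1)$. Use the independence of the bridges and a union bound over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
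Let $s_j=\rho_j-\rho_{j-1}$ for $j\in[m]$. Since $\rho$ is concave and $\rho_0=\rho_m=0$, this is a scoring vector whose entries sum to zero. The squared derivative of $k\mapsto\rho_k$ is $\frac1{4k}+\frac1{4(m-k)}-\frac1m$, and $s_1^2,s_m^2\le1$. Hence
\[
\|s\|^2=\tfrac12\ln m+O(1).
\]

For the upper bound, suppose that candidate $1$ wins under all approval rules and that the event in Lemma~\ref{lem:envelope}(b) occurs. Then $S^1_k\ge u_-\rho_k$ for all $k$, and so
\[
s\cdot g^1=\sum_{k<m}(s_k-s_{k+1})S^1_k\ge u_-\sum_{k<m}(s_k-s_{k+1})\rho_k=u_-\|s\|^2.
\]
The left-hand side is a centered normal with variance $\|s\|^2$. Therefore,
\[
U_m\le me^{-u_-^2\|s\|^2/2}+m^2e^{-\ln^3m}=\exp\big(-(\tfrac12+o(1))\ln^2m\big).
\]

For the lower bound, let $u_+=\sqrt{2\ln m+6\ln\ln m}$ and $w=\sqrt{6\ln\ln m}$. By Lemma~\ref{lem:envelope}(a), with probability at least $1/2$ we have $S^y_k<u_+\rho_k$ for all $y\ne1$ and all $k\in[m-1]$. Let $A$ be the set of vectors $g^1$ with $|S^1_k|\le w\rho_k$ for all $k$. It is symmetric, and by the same lemma it has probability at least $1/2$. Put $h=(u_++w)s$. Shifting the Gaussian density and using the symmetry of $A$, we get
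\[
\PP[g^1\in A+h]=e^{-\|h\|^2/2}\,\E\big[\one{g^1\in A}\cosh(h\cdot g^1)\big]\ge\tfrac12e^{-\|h\|^2/2}.
\]
On this event, $S^1_k\ge u_+\rho_k$ for all $k$. By independence,
\[
U_m\ge\tfrac14e^{-(u_++w)^2\|s\|^2/2}=\exp\big(-(\tfrac12+o(1))\ln^2m\big).\qedhere
\]
\end{proof}

The same estimates show that almost all electable candidates need a rule other than an approval rule.

\begin{cor}
In the large-electorate limit, the expected number of candidates that win under $k$-approval for some $k\in[m-1]$ is $O(\ln^6m)$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:envelope}(b), except with probability $me^{-\ln^3m}$, candidate $1$ can win under an approval rule only if $\max_kS^1_k/\rho_k\ge u_-$. By Lemma~\ref{lem:envelope}(a), this has probability $O(\ln^6m/m)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}
We have determined, to leading order in the exponent, how strongly the winner of a random election with many candidates depends on the scoring rule. With at least as many voters as candidates, about $m^{0.89}$ candidates can be made to win. In a large electorate, agreement of all rules is less likely than any inverse polynomial in $m$.

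Our proofs do not identify the lower-order factors in either theorem, and Theorem~\ref{thm:agree} covers only the large-electorate limit. It would also be interesting to count the electable candidates when the scoring vector must be convex, as it is in many sports, or when each voter ranks only a subset of the candidates. The merit has a natural analogue for convex vectors, but our computation of its distribution relies on concave majorants and does not carry over.

\end{document}
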